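\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}

\title{An entropy proof that sticky Kakeya sets in $\RR^4$ have dimension at least $13/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kakeya set is sticky if its segments can be drawn from a family of lines of the least possible packing dimension. Rai Choudhuri proved that sticky Kakeya sets in $\RR^4$ have Hausdorff dimension at least $13/4$. His proof combines the trilinear estimate of Guth--Zahl, the planebrush estimate of Katz--Zahl and the multi-scale structure theory of Wang--Zahl.

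We give a short, self-contained proof that uses none of these results, and no other Kakeya estimate. The tools are pigeonholing, the basic inequalities for Shannon entropy, and two elementary volume bounds for convex sets.
\end{abstract}

\section{Introduction}

A compact subset of $\RR^n$ is a \emph{Kakeya set} if it contains a translate of every unit segment. The Kakeya conjecture predicts that its Hausdorff dimension is $n$. Davies \cite{Dav} settled the planar case, Wolff \cite{Wol} obtained the lower bound $(n+2)/2$, and Wang and Zahl \cite{WZ1,WZ2} settled the case $n=3$. Their proof begins with the class of sticky sets, which has its origin in work of Katz, \L aba and Tao \cite{KLT}.

To describe this class, let the distance between two lines be the angle between them plus the distance between their points nearest the origin. We write $\dim_P$ for packing dimension, and need only two of its standard properties \cite[Chapter 5]{Mat}. It is preserved by locally bi-Lipschitz maps, and a subset of Euclidean space with $\dim_P<\alpha$ is a countable union of bounded sets of upper box dimension less than $\alpha$.

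\begin{defi}[Wang--Zahl \cite{WZ1}]
A Kakeya set $K\subset\RR^n$ is \emph{sticky} if there is a family $L$ of lines such that $\dim_PL=n-1$, every direction occurs in $L$, and each line of $L$ contains a unit segment lying in $K$.
\end{defi}

Our purpose is to give an elementary proof of the following result.

\begin{theo}[Rai Choudhuri \cite{RC}]\label{main}
If $K\subset\RR^4$ is a sticky Kakeya set, then $\dim_HK\geq 13/4$.
\end{theo}

The proof in \cite{RC} has three substantial inputs. The first is the trilinear estimate of Guth and Zahl \cite{GZ}, which rests on polynomial partitioning, multilinear Kakeya and the polynomial Wolff axioms \cite{KR,Zah}. The second is the planebrush estimate of Katz and Zahl \cite{KZ}. The third is the theory of extremal families of tubes from \cite{WZ1}. For general Kakeya sets, the first two ingredients led to the bounds $3.059$ in \cite{KZ} and, together with \cite{WZ2}, $3.073$ in \cite{RC2}.

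Stronger statements have recently been announced. A manuscript of OpenAI \cite{OAI} proves the full conjecture in $\RR^4$ by a long argument that builds on the three-dimensional theorem, multilinear Kakeya and results of sum-product type. It also reports a full-dimensional estimate of Wang and Zakharov for almost AD-regular sticky families of tubes. According to \cite{Kul}, a further OpenAI manuscript obtains the conjecture in all dimensions through local smoothing. We use none of this work, and we claim no new bound. What is new here is the proof.

\subsection{A sketch of the proof}

Regard the first coordinate of $\RR^4$ as time, and write lines as $t\mapsto(t,a+tv)$ with $a,v\in\RR^3$. In Section \ref{disc} we zoom in on a range of scales where the configuration is self-similar. There, about $r^{-\sigma}$ tubes of radius $r$ pass through a typical point at each scale $r$, and the time slices have dimension $3-\sigma$. We must show that $\sigma\le3/4$.

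In Section \ref{cases} we pick three lines through a common point and ask whether they are nearly coplanar. In both cases we then look inside a thick tube, where we find a unit vector $e\in\RR^3$ that depends on the time $t$ but hardly at all on the thin tube.
\begin{itemize}
\item In the \emph{trilinear} case the slice is a union of parallel flat pieces with normal $e$. Hence $e\cdot(a+tv)$ has dimension at most $1-\sigma$.
\item In the \emph{plany} case the point $a+tv$ determines $v$ up to a multiple of $e$. Hence the pair $(a+tv,\,e\times v)$ has dimension at most $3-\sigma$.
\end{itemize}
Both are statements about linear projections of $(a,v)$, so linear algebra can finish the proof. In Section \ref{four} we compare four times and use the fact that four vectors in $\RR^3$ are linearly dependent. This gives $4(1-\sigma)\geq1$ in the first case and $4(3-\sigma)\geq9$ in the second. Either way $\sigma\leq3/4$, as we verify in Section \ref{final}.

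Several of these ideas are borrowed. The division into trilinear and plany cases is that of \cite{KZ,RC}. Planiness, and flat pieces (grains) at the square root scale, come from \cite{KLT,LT}. Self-similarity of the worst case, and the passage to grains that are parallel across a slice by rescaling a thick tube, come from \cite{WZ1}. Comparing a few slices goes back to Bourgain \cite{Bou}, and counting chains of lines to Katz and Tao \cite{KT}; see \cite{GR} for entropy formulations. Our use of entropy across scales is in the spirit of Hochman \cite{Hoc}. The determinant argument in Proposition \ref{slices}(a) is a linear version of an idea of Katz and Rogers \cite{KR}.

\section{Framework}

Implied constants are absolute unless we say otherwise. We write $[y]_r$ for the result of rounding each coordinate of $y$ down to a multiple of $r$. The pair $\ell=(a,v)\in\RR^6$ stands for the line $\{(t,a+tv):t\in\RR\}$. An \emph{incidence} is a pair $p=(\ell,t)\in[0,1)^6\times[0,1)$. Its position in the slice and its position in $\RR^4$ are
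\[
X=a+tv,\qquad x=(t,X).
\]

All random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information, and freely use their basic properties \cite[Chapter 2]{CT}. In particular, if $A$ takes at most $m$ values then $H(A)\le\log m$, and if every value has probability at most $1/m$ then $H(A)\geq\log m$.

We say that $A$ \emph{nearly determines} $B$ if each value of $A$ is compatible with $O(1)$ values of $B$. Then $H(B\mid A)=O(1)$. For example, $A$ nearly determines $[y]_r$ whenever $y$ is within $O(r)$ of a function of $A$. We record four consequences of the chain rule.

\begin{lem}\label{ent}
\leavevmode
\begin{enumerate}[(a)]
\item $I(A;B\mid C,f(A),g(B))\leq I(A;B\mid C)$ for any functions $f,g$.
\item If $(A,C)$ and $(B,C)$ each nearly determine $Y$, then $H(Y\mid C)\leq I(A;B\mid C)+O(1)$.
\item After conditioning on an event $G$ of probability at least $1/3$, the quantity $I(A;B\mid C)$ is at most $3\log 2$ plus three times its former value.
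\item If $B^1,\dots,B^4$ are independent given $A$, and $C$ is a function of $A$, then $I(A;B^1,\dots,B^4\mid C)\leq\sum_iI(A;B^i\mid C)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use $I(A;B\mid C)=I(f(A);B\mid C)+I(A;B\mid C,f(A))$, and then the same identity for $g$. For (b), use $H(Y\mid C)\leq I(A;B\mid C)+H(Y\mid A,C)+H(Y\mid B,C)$. For (c), use $I(A;B\mid C,1_G)\leq I(A;B\mid C)+\log2$. For (d), note that $H(B^1,\dots,B^4\mid C)\leq\sum_iH(B^i\mid C)$, with equality when $C$ is replaced by $A$.
\end{proof}

Later we shall condition on one of three events, and we want this to leave certain entropies unchanged. One round of pigeonholing arranges it. Call a random element of a finite set $\Omega$ \emph{spread} if no point has probability greater than $3/\#\Omega$.

\begin{lem}\label{reg}
Let $\FF$ be a finite family of maps on a nonempty finite set $\Omega_0$, and put $\lambda=(1+\log_2\#\Omega_0)^{\#\FF}$. There is $\Omega_1\subset\Omega_0$ with $\#\Omega_1\geq\#\Omega_0/\lambda$ and the following property, in which $\bar H$ denotes entropy for the uniform distribution on $\Omega_1$. For each $T\in\FF$ there is a nonempty $\Omega\subset\Omega_1$, on which $T$ is constant, such that every spread random element of $\Omega$ satisfies
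\[
H(f)=\bar H(f\mid T)+O(\log2\lambda)\qquad\text{whenever }(f,T)\in\FF.
\]
\end{lem}

\begin{proof}
By dyadic pigeonholing, choose $\Omega_1$ of the stated size and numbers $m_g$, $g\in\FF$, so that every fibre of $g$ in $\Omega_0$ that meets $\Omega_1$ has between $m_g$ and $2m_g$ elements. Suppose that $S\subset\Omega_0$ is a nonempty union of fibres of $g$ with $\#(S\cap\Omega_1)\geq\#S/\lambda$. For a spread element of $S\cap\Omega_1$, the map $g$ takes at most $\#S/m_g$ values, each with probability at most $6\lambda m_g/\#S$. Hence
\[
H(g)=\log(\#S/m_g)+O(\log2\lambda).
\]
Taking $S=\Omega_0$ and $g=(f,T)$ or $g=T$ gives $\bar H(f\mid T)=\log(m_T/m_{(f,T)})+O(\log2\lambda)$. By averaging, some fibre $S$ of $T$ has $\#(S\cap\Omega_1)\geq\#S/\lambda$, and then $m_T\leq\#S\leq2m_T$. Put $\Omega=S\cap\Omega_1$ and apply the display to $g=(f,T)$.
\end{proof}

\section{Discretization and self-similarity}\label{disc}

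We begin with the usual passage from Hausdorff dimension to a single scale.

\begin{lem}\label{discrete}
Let $K\subset\RR^4$ be a sticky Kakeya set with $\dim_HK<D$. Let $\eta>0$ and let $M$ be a positive integer. There is a constant $C_0$, depending on these data, such that for arbitrarily large integers $n$ the following holds with $\delta=2^{-Mn}$. There is a set $\Omega_0$ of incidences, all with $t\in\delta\ZZ$, on which
\begin{enumerate}[(a)]
\item the map $([v]_\delta,t)$ is injective, and $\#\Omega_0\geq n^{-4}\delta^{-4}$;
\item $[\ell]_r$ takes at most $C_0r^{-3-\eta}$ values, for every $0<r\leq1$;
\item $[x]_\delta$ takes at most $C_0\delta^{-D}$ values.
\end{enumerate}
\end{lem}

\begin{proof}
Dilate $K$ and its family $L$ by $4$, and keep the lines with $v\in[0,1)^3$. Each of them lies in $K$ throughout some time interval $[k,k+1]$ with $k\in\ZZ$. The coordinates $(a,v)$ are locally bi-Lipschitz, so these lines split into countably many sets of upper box dimension less than $3+\eta$. Split further according to $k$ and $[a+kv]_1$. In one of the resulting classes $L'$, the set of slopes $v$ has outer measure $\beta>0$. After translating $K$, we may assume that $L'\subset[0,1)^6$ and $k=0$.

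Take any $n_0$ with $\sum_{n\geq n_0}n^{-2}<\beta$, and note that $\beta\leq1$. Cover $K$ by grid cubes of sides $2^{-Mn}$, $n\geq n_0$, so that the $D$th powers of the sides sum to at most $1$. Let $K_n$ be the union of the cubes of side $2^{-Mn}$; there are at most $2^{MnD}$ of them. For each line of $L'$ there is an $n$ such that the line lies in $K_n$ for a set of times in $[0,1)$ of measure at least $n^{-2}$. For some $n$, the slopes of the lines assigned to $n$ have outer measure at least $n^{-2}$. We can therefore choose at least $n^{-2}\delta^{-3}$ of these lines with distinct $[v]_\delta$.

Let $\Omega_0$ consist of the pairs $(\ell,t)$ such that $\ell$ is a chosen line, $t\in\delta\ZZ\cap[0,1)$, and $\ell$ meets $K_n$ during $[t,t+\delta)$. Then (a) and (b) hold, and (c) holds because $x$ is within $2\delta$ of $K_n$.
\end{proof}

The next proposition contains all the multi-scale structure that we need. It involves a large integer $N$ and a scale $\rho$, which is always taken sufficiently small in terms of $N$. For a random scalar or vector $y$ we write
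\[
y_j=[y]_{\rho^j},\qquad h=\frac{H}{\log(1/\rho)},\qquad \iota=\frac{I}{\log(1/\rho)}.
\]
The notation $\alpha\approx\beta$ means $\alpha=\beta+O(1/N)$. Thus $h(B\mid A)\approx0$ if $A$ nearly determines $B$.

\begin{prop}\label{selfsim}
Let $K\subset\RR^4$ be a sticky Kakeya set with $\dim_HK<D$, and let $N\geq2$. For arbitrarily small $\rho$ with $1/\rho\in\ZZ$, there are a number $\sigma\geq4-D-1/N$ and a nonempty finite set $\Omega$ of incidences such that every spread random element of $\Omega$ satisfies
\begin{align}
h(v_j,t_k)\approx h(\ell_j,t_k)&\approx3j+k&&(0\leq j,k\leq N),\label{A}\\
h(v_j\mid x_k)&\approx\sigma j&&(0\leq j\leq k\leq N).\label{B}
\end{align}
\end{prop}

Property \eqref{A} expresses stickiness, together with the fact that direction and time are almost uniform and independent. Property \eqref{B} says that the multiplicity at scale $\rho^j$ is $\rho^{-\sigma j}$, and that locating the point more precisely reveals nothing more about $v_j$.

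\begin{proof}
Put $R=3N^2$, $M=N^R$ and $\eta=1/(NM)$. Apply Lemma \ref{discrete} with $n$ large in terms of $K,D,N$, and let $\mathcal S=\{2^{-in}:0\leq i\leq M\}$. Apply Lemma \ref{reg} to the family of all tuples of distinct maps taken from the list $t,[\ell]_r,[v]_r,[X]_r$, $r\in\mathcal S$. The errors $\eta\log(1/\delta)$, $\log C_0$, $\log n$ and $\log2\lambda$ are all $O(n/N)$.

Let $r\in\mathcal S$. Each value of $([v]_r,t)$ is taken at most $(r/\delta)^3$ times on $\Omega_1$, and $\bar H(t)\leq\log(1/\delta)$. Together with Lemma \ref{discrete}(a),(b), this gives
\begin{equation}\label{counts}
\begin{aligned}
\bar H([v]_r,t)&\geq3\log(1/r)+\log(1/\delta)-O(n/N),\\
\bar H([\ell]_r)&=3\log(1/r)+O(n/N).
\end{aligned}
\end{equation}

\emph{Step 1: choosing the scales.} For $r>r'$ in $\mathcal S$, define
\[
\sigma(r,r')=\frac{\bar H([v]_{r'}\mid[v]_r,[X]_{r'},t)}{\log(r/r')}\in[0,3].
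\]
Lemma \ref{discrete}(a),(c) gives $\sigma(1,\delta)\geq4-D-1/N$. Suppose that $r_j=r_0\rho^j\in\mathcal S$ for $0\leq j\leq N$, where $\rho<1$. For $j\leq k\leq N$, the chain rule gives
\begin{equation}\label{chain}
\bar H([v]_{r_j}\mid[v]_{r_0},[X]_{r_k},t)=\sum_{i<j}\bar H([v]_{r_{i+1}}\mid[v]_{r_i},[X]_{r_k},t).
\end{equation}
The $i$th term is at most $\sigma(r_i,r_{i+1})\log(1/\rho)$, and it does not increase with $k$. Taking $j=k=N$, we see that $\sigma(r_0,r_N)\leq\max_i\sigma(r_i,r_{i+1})$.

Start with the range of scales $(1,\delta)$, cut it into $N$ pieces of equal ratio, and pass to a piece on which $\sigma(\cdot,\cdot)$ is largest. Do this $R$ times. The values obtained are nondecreasing and lie in $[0,3]$, so at some stage the increase is at most $3/R=N^{-2}$. Fix the scales $r_j=r_0\rho^j$ of that stage, and put $\sigma=\max_i\sigma(r_i,r_{i+1})$. Then $\sigma\geq4-D-1/N$. Also $\rho\leq2^{-n}$, so errors $O(n/N)$ become $O(1/N)$ on division by $\log(1/\rho)$.

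For $j=k=N$, each term of \eqref{chain} is at most $\sigma\log(1/\rho)$, and the shortfalls add up to at most $N^{-1}\log(1/\rho)$. Decreasing $k$ only reduces the shortfalls. Hence
\begin{equation}\label{linear}
\bar H([v]_{r_j}\mid[v]_{r_0},[X]_{r_k},t)/\log(1/\rho)\approx\sigma j\qquad(j\leq k\leq N).
\end{equation}
We may replace $[v]_{r_0}$ here by $T=[\ell]_{r_0}$, since $a=X-tv$ shows that $([v]_{r_0},[X]_{r_k},t)$ nearly determines $T$.

\emph{Step 2: rescaling.} Let $\Omega$ be the set that Lemma \ref{reg} provides for $T$, and take a spread element of it. Put $\hat\ell=(\hat a,\hat v)=(\ell-T)/r_0\in[0,1)^6$, $\hat X=\hat a+t\hat v$ and $\hat x=(t,\hat X)$. We show that the rescaled incidence $(\hat\ell,t)$ satisfies \eqref{A} and \eqref{B}.

Since $T$ is constant on $\Omega$, the variables $\hat\ell_j,\hat v_j$ carry the same information as $[\ell]_{r_j},[v]_{r_j}$. Given $t$, the variables $\hat X_k$ and $[X]_{r_k}$ nearly determine each other. So Lemma \ref{reg}, \eqref{counts} and \eqref{linear} give
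\[
h(\hat\ell_j)\approx3j,\qquad h(\hat v_N,t)\geq3N+\frac{\log(1/\delta)}{\log(1/\rho)}-O(1/N),\qquad h(\hat v_j\mid\hat X_k,t)\approx\sigma j,
\]
the last for $j\leq k$. Each value of $(\hat v_j,t_k)$ is compatible with at most $\rho^{-3(N-j)}\rho^k/\delta$ values of $(\hat v_N,t)$. Thus
\[
3j+k-O(1/N)\leq h(\hat v_j,t_k)\leq h(\hat\ell_j,t_k)\leq h(\hat\ell_j)+k\approx3j+k,
\]
which is \eqref{A}. Also $\iota(\hat\ell_N;t)\leq h(\hat\ell_N)+h(t)-h(\hat v_N,t)\leq O(1/N)$. Finally, for $j\leq k$,
\[
h(\hat v_j\mid\hat x_k)-h(\hat v_j\mid\hat X_k,t)=\iota(\hat v_j;t\mid\hat X_k,t_k)\leq\iota(\hat\ell_N,\hat X_k;t\mid t_k)\approx0,
\]
because $(\hat\ell_N,t_k)$ nearly determines $\hat X_k$ and $\iota(\hat\ell_N;t\mid t_k)\leq\iota(\hat\ell_N;t)$. This proves \eqref{B}.
\end{proof}

For $j\leq k$, the tuples $(v_j,x_k)$ and $(\ell_j,x_k)$ nearly determine each other, and so do $(v_k,x_k)$ and $(\ell_k,t_k)$. Therefore \eqref{A} and \eqref{B} imply
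\begin{equation}\label{C}
h(x_k)\approx(4-\sigma)k,\qquad h(X_k\mid\ell_j,t_k)\approx(3-\sigma)(k-j).
\end{equation}

Theorem \ref{main} now reduces to the following discrete statement, since letting $N\to\infty$ in it gives $4-D\leq3/4$ for every $D>\dim_HK$.

\begin{theo}\label{goal}
Let $N=2s$ with $s\geq5$ an integer, and let $\rho$ be sufficiently small in terms of $N$. Then the number $\sigma$ in Proposition \ref{selfsim} satisfies $\sigma\leq3/4+O(1/N)$.
\end{theo}

\section{The trilinear and plany cases}\label{cases}

Fix $N,s,\rho,\sigma,\Omega$ as in Theorem \ref{goal}. Let $p$ be uniform in $\Omega$. Choose $p'$ and $p''$ uniformly and independently among the incidences of $\Omega$ with the same value of $x_N$ as $p$. Each of the three is uniform in $\Omega$, and they are independent given $x_N$. By \eqref{B}, we have $\iota(v_j;p',p''\mid x_j)=h(v_j\mid x_j)-h(v_j\mid x_N)\approx0$, and likewise with the incidences permuted.

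When $v'\neq v''$, let $d$ be the distance from $v$ to the line through $v'$ and $v''$ in $\RR^3$. One of the following events has probability at least $1/3$:
\begin{center}
\begin{tabular}{ll}
\emph{narrow}: & $|v'-v''|<\rho$;\\
\emph{trilinear}: & $|v'-v''|\geq\rho$ and $d>\rho^3$;\\
\emph{plany}: & $|v'-v''|\geq\rho$ and $d\leq\rho^3$.
\end{tabular}
\end{center}
\emph{From now on we condition on that event.} Each of $p,p',p''$ is then spread, so it satisfies \eqref{A}, \eqref{B} and \eqref{C}. By Lemma \ref{ent}(c), we still have
\begin{equation}\label{ind}
\iota(v_j;p',p''\mid x_j)\approx\iota(v'_j;p,p''\mid x_j)\approx\iota(v''_j;p,p'\mid x_j)\approx0\qquad(j\leq N).
\end{equation}
Adding these estimates by means of the chain rule gives
\begin{equation}\label{ind2}
\iota(v'_j,v''_j;p\mid x_j)\approx0,\qquad\iota(v_j,v'_j,v''_j;x_N\mid x_j)\approx0.
\end{equation}

We think of $\ell_j$ as a thick tube, and of $\ell_k$, with $k>j$, as a thin tube inside it. The vector $e$ of the sketch will be a function of the thick tube and of
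\[
\omega=\omega_{j,k}=(t_k,v'_j,v''_j).
\]
The first lemma says that $\omega$ carries almost no information about the thin tube.

\begin{lem}\label{blind}
For $j<k\leq N$ we have $\iota(\ell_k;\omega_{j,k}\mid\ell_j)\approx0$.
\end{lem}

\begin{proof}
The quantity equals $\iota(\ell_k;t_k\mid\ell_j)+\iota(\ell_k;v'_j,v''_j\mid\ell_j,t_k)$. The first term is $\approx0$ by \eqref{A}. In the second we may also condition on $x_j$, which $(\ell_j,t_k)$ nearly determines. By Lemma \ref{ent}(a), the result is at most $\iota(p;v'_j,v''_j\mid x_j)$, and \eqref{ind2} applies.
\end{proof}

\begin{lem}\label{mainlem}
In the narrow case $\sigma\approx0$. In the other two cases there is a unit vector $e\in\RR^3$, which is a function of $C=(\ell_j,\omega_{j,k})$, with the following property.
\begin{enumerate}[(a)]
\item In the trilinear case $(j,k)=(s,N)$, and $h\big((e\cdot X)_N\mid C\big)\leq(1-\sigma)s+O(1)$.
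\item In the plany case $(j,k)=(2,3)$, and $h\big(X_3,(e\times v)_3\mid C\big)\leq3-\sigma+O(1/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The narrow case.} Here $p''$ nearly determines $v'_1$. So \eqref{B} and \eqref{ind} give $\sigma\approx h(v'_1\mid x_1)\approx\iota(v'_1;p''\mid x_1)\approx0$.

\medskip
\emph{The trilinear case.} Let $(u^1,u^2,u^3)=(v_s,v'_s,v''_s)$ and $W=(x_s,u^1,u^2,u^3)$. We have $|(v'-v)\times(v''-v)|\geq\rho^4$, and rounding changes this by $O(\rho^5)$. Let $e$ be the unit vector in the direction of $(u^2-u^1)\times(u^3-u^1)$. Then
\[
b^i=(1,u^i)\quad(i=1,2,3),\qquad b^4=(0,e)
\]
are bounded vectors whose determinant has absolute value at least $\rho^4/2$. Write $x_N=\sum_{i=1}^4y^ib^i$, and let $Y^i=(y^i)_N$ and $Y=(Y^1,\dots,Y^4)$. Let $Y^{-i}$ be $Y$ with its $i$th entry omitted. Since $(Y,W)$ nearly determines $x_N$, \eqref{ind2} and \eqref{C} give
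\begin{equation}\label{whole}
h(Y\mid W)\geq h(x_N\mid W)-O(1/N)\approx h(x_N\mid x_s)\approx(4-\sigma)s.
\end{equation}

We next show that projecting along $b^1$, $b^2$ or $b^3$ removes $s$ units of entropy. Put $z^i=X_N-t_Nu^i$ and $Z^i=(z^i)_N$. Since $|t-t_s|\,|v-v_s|=O(\rho^{2s})$ and $N=2s$,
\[
z^1=a+t(v-v_s)+O(\rho^N)=a+t_s(v-v_s)+O(\rho^N).
\]
Thus $(\ell_N,t_s)$ nearly determines $(Z^1,x_s,u^1)$, and by \eqref{A},
\[
h(t_N\mid Z^1,x_s,u^1)\geq h(t_N\mid\ell_N,t_s)-O(1/N)\approx s.
\]
On the other hand, $h(Z^1,t_N\mid x_s,u^1)\leq h(x_N\mid x_s)\approx(4-\sigma)s$. Subtracting gives the case $i=1$ of
\[
h(Z^i\mid x_s,u^i)\leq(3-\sigma)s+O(1/N).
\]
The cases $i=2,3$ follow by using $p'$ and $p''$, which have the same $x_N$.

Now $(0,z^i)=x_N-t_Nb^i$. By Cramer's rule, $(Z^i,W)$ therefore fixes the three coordinates $y^m$, $m\neq i$, to within $O(\rho^{N-4})$. This leaves $O(\rho^{-12})$ choices for $Y^{-i}$, so
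\begin{equation}\label{proj}
h(Y^{-i}\mid W)\leq(3-\sigma)s+O(1)\qquad(i=1,2,3).
\end{equation}
The chain rule gives $h(Y\mid W)\geq h(Y^4\mid W)+\sum_{i\leq3}h(Y^i\mid Y^{-i},W)$. Rearranging this form of the Loomis--Whitney inequality, and inserting \eqref{whole} and \eqref{proj}, we get
\[
h(Y^4\mid W)\leq\sum_{i\leq3}h(Y^{-i}\mid W)-2h(Y\mid W)\leq(1-\sigma)s+O(1).
\]
Finally, $e\cdot u^1=e\cdot u^2=e\cdot u^3$ and $y^1+y^2+y^3=t_N$, so $e\cdot X_N=y^4+t_N\,e\cdot u^1$. Hence $(Y^4,C)$ nearly determines $(e\cdot X)_N$. Since $C$ nearly determines $W$, this proves (a).

\medskip
\emph{The plany case.} Let $e$ be the unit vector in the direction of $v'_2-v''_2$. It is within $O(\rho)$ of the unit vector $e^*$ in the direction of $v'-v''$. Put $Y=(e\times v)_3$ and $W=(x_3,v_2,v'_2,v''_2)$.

Clearly $(v_3,W)$ nearly determines $Y$. So does $(p',p'',W)$. Indeed, these data confine $v$ to the part of a $\rho^2$-cube that lies within $\rho^3$ of a known line of direction $e^*$. Two such points differ by $O(\rho^2)e^*+O(\rho^3)$, so their cross products with $e$ differ by $O(\rho^3)$. By Lemma \ref{ent}(b),(a) and \eqref{ind},
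\[
h(Y\mid W)\leq\iota(v_3;p',p''\mid W)+O(1/N)\leq\iota(v_3;p',p''\mid x_3)+O(1/N)\approx0.
\]
Since $(X_3,C)$ determines $W$, we conclude from \eqref{C} that
\[
h(X_3,Y\mid C)\leq h(X_3\mid\ell_2,t_3)+h(Y\mid W)\approx3-\sigma.\qedhere
\]
\end{proof}

\section{Two Kakeya-type estimates for four slices}\label{four}

This section is independent of the previous two. Its estimates take the place of the trilinear and planebrush theorems. They are much easier because the vector $e$ at a given time is the same for all lines. We write $H_r(y)=H([y]_r)$.

\begin{prop}\label{slices}
Let $\ell=(a,v)$ be a random element of $[0,1)^6$ and let $0<r<1$. Fix times $t^1,\dots,t^4\in[0,1]$ and unit vectors $e^1,\dots,e^4\in\RR^3$. Put $X^i=a+t^iv$ and $\tau=\max\big(r,\min_{i\neq m}|t^i-t^m|\big)$. Then
\begin{enumerate}[(a)]
\item $\sum_{i=1}^4H_r(e^i\cdot X^i)\geq H_r(v)-2\log(1/r)-O(\log(2/\tau))$;
\item $\sum_{i=1}^4H_r(X^i,e^i\times v)\geq4H_r(v)-3\log(1/r)-O(\log(2/\tau))$.
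\end{enumerate}
\end{prop}

If $\tau=r$, the error terms make both inequalities trivial. So we assume that the times are $\tau$-separated. Both proofs use the following observation. If a convex set $B\subset\RR^q$, $q\leq4$, contains the ball of radius $r/2$ about $0$, then a translate of $O(1)B$ meets $O(r^{-q}|B|)$ grid cubes of side $r$. Indeed, these cubes lie in a translate of a larger bounded dilate of $B$.

\begin{proof}[Proof of (a)]
Once the four values $[e^i\cdot X^i]_r$ are fixed, $v$ lies in a translate of
\[
B=\big\{w\in[-1,1]^3:\ \text{some }b\in[-1,1]^3\text{ has }|e^i\cdot(b+t^iw)|\leq r\text{ for all }i\big\}.
\]
This set is compact and convex, and it contains the ball of radius $r$ about $0$. Choose $w^1,w^2,w^3\in B$ with $|\det(w^1,w^2,w^3)|$ maximal, and let $b^1,b^2,b^3$ be corresponding vectors $b$. The polynomial
\[
P(t)=\det(b^1+tw^1,\ b^2+tw^2,\ b^3+tw^3)
\]
has degree at most three. At $t=t^i$ its columns are bounded and lie within $r$ of the plane orthogonal to $e^i$, so $P(t^i)=O(r)$. By Lagrange interpolation, the coefficient of the cubic term is
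\[
\det(w^1,w^2,w^3)=\sum_{i=1}^4\frac{P(t^i)}{\prod_{m\neq i}(t^i-t^m)}=O(r\tau^{-3}).
\]
Maximality and Cramer's rule give $B\subset\sum_m[-1,1]w^m$, so $|B|=O(r\tau^{-3})$. Hence the four values leave $O(r^{-2}\tau^{-3})$ possibilities for $[v]_r$, which proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
For $c=(c^1,\dots,c^4)\in\RR^4$, put $Ec=\sum_ic^ie^i$ and $Fc=\sum_ic^it^ie^i$. Consider the convex sets
\[
B=\{c\in[-1,1]^4:|Ec|\leq r\},\qquad B'=\{c\in B:|Fc|\leq r\},
\]
both of which contain the ball of radius $r/2$ about $0$. We claim that
\begin{equation}\label{vol}
|B'|=O(r\tau^{-3}|B|).
\end{equation}
The kernel of $E$ contains a point of $[-1,1]^4$ with some coordinate equal to $1$, say the fourth. Let $B_0=B\cap\{c^4=0\}$. Then $B$ contains a cone of height $1$ over $B_0$, so the three-dimensional volume of $B_0$ is at most $4|B|$. If $c\in B'$, then the vector with coordinates $(t^i-t^4)c^i$ lies in $2B_0$, because its image under $E$ is $Fc-t^4Ec$. Hence the projection of $B'$ to the first three coordinates has volume at most $32\tau^{-3}|B|$. The fibres of this projection have length at most $2r$, since $|e^4|=1$. This proves \eqref{vol}.

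Replacing $\ell$ by $[\ell]_r$ changes the entropies in (b) by $O(1)$, so assume that $\ell\in r\ZZ^6$. Let $\pi^i(\ell)=[(X^i,e^i\times v)]_r$. Define a Markov chain of lines $\ell^i=(a^i,v^i)$, $0\leq i\leq4$, as follows. The line $\ell^0$ has the law of $\ell$. Given $\ell^{i-1}$, the line $\ell^i$ has the law of $\ell$ conditioned on $\pi^i(\ell)=\pi^i(\ell^{i-1})$. Then every $\ell^i$ has the law of $\ell$, and
\begin{equation}\label{walk}
H(\ell^1,\dots,\ell^4\mid\ell^0)=\sum_iH(\ell\mid\pi^i(\ell))=4H(\ell)-\sum_iH(\pi^i(\ell)).
\end{equation}
Put $c^i=[e^i\cdot(v^i-v^{i-1})]_r\in[-3,3]$. Since $\pi^i(\ell^i)=\pi^i(\ell^{i-1})$, we have $\ell^i-\ell^{i-1}=c^i(-t^ie^i,e^i)+O(r)$. So $(\ell^0,c)$ nearly determines the whole chain, and
\[
\ell^4-\ell^0=(-Fc,Ec)+O(r).
\]

Given $\ell^0$, the slope $v^4$ has $O(1/|B|)$ possible values. Indeed, points of $[-3,3]^4$ whose images under $E$ are $3r$-separated are the centres of disjoint translates of $B$ inside $[-4,4]^4$. Given $\ell^0$ and $\ell^4$, the point $c\in r\ZZ^4$ lies in a translate of $O(1)B'$, so it has $O(r^{-4}|B'|)$ possible values. By \eqref{vol}, the left side of \eqref{walk} is therefore at most
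\begin{multline*}
H(v^4\mid\ell^0)+H(\ell^4\mid v^4)+H(c\mid\ell^0,\ell^4)+O(1)\\
\leq H(\ell)-H(v)+3\log(1/r)+O(\log(2/\tau)).
\end{multline*}
Compare this with the right side of \eqref{walk} and use $H(\ell)\geq H(v)$ to obtain (b).
\end{proof}

\section{Proof of Theorem \ref{goal}}\label{final}

We return to the setting of Section \ref{cases}. In the narrow case there is nothing more to prove. Otherwise, take $j$, $k$, $e$ and $C=(\ell_j,\omega)$ from Lemma \ref{mainlem}, and put $r=\rho^{k-j}$.

Let $\omega^1,\dots,\omega^4$ be independent given $\ell_k$, with each $(\ell_k,\omega^i)$ distributed as $(\ell_k,\omega)$. Put $Z=(\ell_j,\omega^1,\dots,\omega^4)$. Let $t^i$ be the time recorded in $\omega^i$, and let $e^i$ be the unit vector determined by $(\ell_j,\omega^i)$. We shall apply Proposition \ref{slices} with $Z$ held fixed. For this we need the directions to remain well distributed and the times to be separated.

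The first requirement follows from Lemma \ref{ent}(d), Lemma \ref{blind} and \eqref{A}:
\begin{equation}\label{full}
h(v_k\mid Z)\geq h(v_k\mid\ell_j)-4\,\iota(\ell_k;\omega\mid\ell_j)\geq3(k-j)-O(1/N).
\end{equation}
For the second, put $\theta=\max(\rho^k,|t^1-t^2|)$. By \eqref{A},
\[
h(t^2\mid t^1)\geq h(t^2\mid t^1,\ell_k)=h(t_k\mid\ell_k)\approx k.
\]
The integer $\lceil\log_2\theta\rceil$ takes $O(N\log(1/\rho))$ values. Given this integer and $t^1$, the time $t^2$ has $O(\theta\rho^{-k})$ possible values. Hence $h(t^2\mid t^1)\leq k-\EE\log(1/\theta)/\log(1/\rho)+O(1/N)$, and so $\EE\log(1/\theta)=O(N^{-1}\log(1/\rho))$. Summing over the six pairs of times, we find that the number $\tau$ in Proposition \ref{slices} satisfies
\begin{equation}\label{sep}
\EE\log(2/\tau)=O(N^{-1}\log(1/\rho)).
\end{equation}

Now apply Proposition \ref{slices} to the rescaled thin tube
\[
(\tilde a,\tilde v)=\rho^{-j}(\ell_k-\ell_j)\in[0,1)^6,
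\]
conditioned on each value of $Z$, and average over $Z$. The right sides are controlled by \eqref{full} and \eqref{sep}. In the $i$th term on the left, forgetting all of $Z$ except $(\ell_j,\omega^i)$ can only increase the entropy. After that we may replace $\omega^i$ by $\omega$. Moreover,
\[
\tilde a+t_k\tilde v=\rho^{-j}(X-a_j-t_kv_j)+O(r),\qquad\tilde v=\rho^{-j}(v-v_j)+O(r),
\]
and $C$ determines $a_j$, $v_j$, $t_k$ and $e$. So, given $C$, the rounded projections in parts (a) and (b) are nearly determined by $(e\cdot X)_k$ and by $(X_k,(e\times v)_k)$ respectively. We obtain
\begin{align*}
4\,h\big((e\cdot X)_k\mid C\big)&\geq(k-j)-O(1/N),\\
4\,h\big(X_k,(e\times v)_k\mid C\big)&\geq9(k-j)-O(1/N).
\end{align*}
In the trilinear case, the first inequality and Lemma \ref{mainlem}(a) give $4(1-\sigma)s\geq s-O(1)$. In the plany case, the second inequality and Lemma \ref{mainlem}(b) give $4(3-\sigma)\geq9-O(1/N)$. In both cases $\sigma\leq3/4+O(1/N)$. This proves Theorem \ref{goal}, and with it Theorem \ref{main}.\qed

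\end{document}
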